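\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Base sizes of primitive groups: a shorter proof of the explicit bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{base size, primitive permutation group, irreducible linear group,
distinguishing number}
\subjclass[2020]{20B15, 20C99}

\begin{abstract}
Halasi, Liebeck and Mar\'oti proved that a finite primitive permutation group
$G$ of degree $n$ has a base of size at most $2(\log|G|/\log n)+24$. We give a
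shorter proof of this theorem, with the same constants. The main new step is a
lemma on product actions. It reduces the hardest affine groups to the action
of $P\Gamma L$ on subspaces, and it also gives the bound on distinguishing
numbers of transitive groups that is needed in the other cases.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{base} for a permutation group $G$ on a finite set $\Omega$ is a set of
points that only the identity fixes pointwise. We write $b(G)$, or
$b_\Omega(G)$, for the least size of a base, and put $n=|\Omega|$. Throughout,
$\log$ denotes the logarithm to base $2$, and maps act on the right.

An element is determined by its action on a base, so $b(G)\ge\log|G|/\log n$.
Pyber \cite{Pyb} asked whether this is sharp up to a constant factor when $G$
is primitive. The non-affine case was completed by Burness and Seress
\cite{BS}. Liebeck and Shalev \cite{LS02,LS14} treated affine groups whose
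point stabilizer is a primitive linear group, and Duyan, Halasi and Mar\'oti
\cite{DHM} settled the remaining case. Halasi, Liebeck and Mar\'oti then
obtained the following bound, in which the factor $2$ is best possible.

\begin{thm}[\cite{HLM}]\label{main}
Every primitive permutation group $G$ of degree $n$ satisfies
\[
b(G)\le 2\,\frac{\log|G|}{\log n}+24 .
\]
\end{thm}

The proof in \cite{HLM}, the only one we know of, treats affine groups by
reworking the proofs in \cite{LS02,LS14,DHM} with explicit constants. It
therefore includes an induction on tensor factors, a theory of representations
modulo block scalars, and separate analyses of modules induced from
alternating and from classical groups. The purpose of this paper is to prove
Theorem \ref{main} without any of these. We make three changes.

The first is Lemma \ref{link}, on product actions in which a simple group acts
on each factor. Its proof extends that action from the stabilizer of one
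factor to as large a subgroup as possible. This one lemma covers the induced
modules of both kinds, the primitive linear groups of large base size, and the
distinguishing numbers of transitive groups. Secondly, primitive linear groups
with no dominant tensor factor are handled by a single count. Thirdly, bases
for subspace actions are built from graphs of linear maps, in the same way for
all types of form and with field automorphisms included. Some of our
intermediate constants are worse than those of \cite{HLM}, but the final bound
is the same.

The classification of finite simple groups is still needed. We quote the
following three theorems. All of them also underlie \cite{HLM}, the third by
way of \cite{DHM}. Each gives an absolute bound and excludes the groups whose
base size is unbounded.

\begin{thm}[\cite{Bur,BGS,BLS,BOW}]\label{cameron}
Let $G$ be an almost simple primitive group with socle $S$ and $b(G)>7$. Then,
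up to equivalence, either $S=\Alt(m)$ acts on subsets or on uniform partitions
of $\{1,\dots,m\}$, or $S$ is classical and the action is a subspace action.
\end{thm}

Subspace actions are recalled in Section \ref{sec:cl}. The \emph{natural
module} of $\Alt(m)$ over $\F_p$ consists of the vectors of $\F_p^m$ with
coordinate sum zero, modulo the constant vectors among them.

\begin{thm}[Lee and Liebeck {\cite[Theorem 1]{LL}}]\label{leelie}
Let $E\le GL(M)=GL_d(q)$ be quasisimple and absolutely irreducible. Then either
$N_{GL(M)}(E)$ has a base of at most $6$ vectors, or $E$ is an alternating or
classical group and $M$ is obtained by extension of scalars from its natural
module over a subfield of $\F_q$.
\end{thm}

\begin{thm}[Seress \cite{Ser}, Dolfi \cite{Dol}]\label{dolfi}
If a primitive group does not contain the alternating group of its degree, then
some two subsets have setwise stabilizers that intersect trivially.
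\end{thm}

We also use the O'Nan--Scott theorem \cite{LPS}, the $2$-generation of finite
simple groups, basic facts on classical groups \cite[Chapter 2]{KL}, and
Scott's lemma \cite[p.~328]{Sco}. The last says that a subdirect product of
copies of a non-abelian simple group is a direct product of full diagonal
subgroups with disjoint supports.

Several ideas below are borrowed, although we prove everything that we take
from them. The use of colourings and of Scott's lemma in product actions comes
from \cite{BS,DHM}, and induced homomorphisms from Gross and Kov\'acs
\cite{GK}. Lemma \ref{separate} goes back to Katona \cite{Kat}, and the two
estimates drawn from it are versions of those of Halasi \cite{Hal}. Sharper
bounds for partitions are in \cite{BCN}. Lemma \ref{linear}, the idea of
forcing an element to commute with generators of a matrix ring, and our
treatment of diagonal groups are adapted from \cite{HLM}. The tensor
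decomposition and the counting of fixed vectors in Section \ref{sec:prim}
follow the approach of \cite{LS99,LS02}.

Alternating and classical groups are treated in Sections \ref{sec:alt} and
\ref{sec:cl}, and product actions in Section \ref{sec:prod}. Theorem
\ref{main} is then proved for non-affine groups in Section \ref{sec:nonaff}
(Theorem \ref{nonaffine}) and for affine groups in Section \ref{sec:aff}
(Theorem \ref{affine}).

\section{Alternating and symmetric groups}\label{sec:alt}

In this section and the next, $G$ is an almost simple primitive group of degree
$n$ with socle $S$, and
\[
B=2\log|S|/\log n .
\]
Since $S$ is transitive, $B\ge2$.

\begin{thm}\label{alt}
If $S=\Alt(m)$, then $b(G)\le B+20$.
\end{thm}

As $b(G)\le\log|G|$ and $10!<2^{22}$, we may assume that $m\ge11$, so that
$G\le\Sym(m)$. By Theorem \ref{cameron} it suffices to prove Propositions
\ref{subsets} and \ref{partitions}. In both we use $\ln|S|\ge m(\ln m-1)$.

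\subsection{Action on subsets}

Let $G$ act on the $k$-subsets of $\{1,\dots,m\}$, where $k\le m/2$.

\begin{lem}\label{separate}
If $\{1,\dots,b\}$ has $m$ distinct subsets of total size at most $bk$, then
$b(G)\le b$.
\end{lem}

\begin{proof}
A family closed under taking supersets has average size at least $b/2$. So
while the total size is less than $bk$, we can add a point to one member and
keep the members distinct. Assume therefore that the total is $bk$. If a point
$i$ lies in more than $k$ members, then some $j$ lies in fewer than $k$. More
members contain $i$ but not $j$ than contain $j$ but not $i$. Hence we can
replace $i$ by $j$ in one member and again keep the members distinct.
Repeating this, we reach a family $A_1,\dots,A_m$ covering each point exactly
$k$ times. The $k$-sets $\{u: i\in A_u\}$, for $1\le i\le b$, form a base.
\end{proof}

\begin{prop}\label{subsets}
For the action on $k$-subsets, $b(G)\le B+13$.
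\end{prop}

\begin{proof}
Suppose first that $k^2\le m$, and let $b=\lceil 2m/(k+1)\rceil\le m$. Since
$(k+1)^2\le2m$, there are at least $b^2/2\ge m$ subsets of $\{1,\dots,b\}$ of
size $1$ or $2$. The singletons and $m-b$ pairs have total size $2m-b\le bk$,
so $b(G)\le b$. Also $k+1-\ln k!\le3-\ln2<\ln m$, whence
\[
\ln n\le k\ln m-\ln k!\le(k+1)(\ln m-1).
\]
Thus $B\ge2m/(k+1)$ and $b(G)\le B+1$.

Now let $k^2>m$, and put $t=m/k$, $x=\ln t$ and $r=\lceil(\ln m)/x\rceil\ge3$.
With $b=\lceil rt\rceil$ we have $\binom br\ge t^r\ge m$ and $mr\le bk$. So
$b(G)\le rt+1$ by Lemma \ref{separate}. If $t\le4$, then $t/x\le2/\ln2$, so
$rt\le2\log m+4$. Here $n\le2^m$ gives $B\ge2\log m-3$, and the result follows.
If $t>4$, then $\ln n\le k(x+1)$ and $\ln m>(r-1)x$ give
\[
rt-B\le t\,\frac{2x+2-r(x-1)}{x+1}\le e^x\,\frac{5-x}{x+1}.
\]
For $x\ge1$ the last expression is largest at $x=2+\sqrt3$, where it is less
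than $12$.
\end{proof}

\subsection{Action on partitions}

Let $G$ act on the partitions into $a$ parts of size $s$, where $m=as$ and
$a,s\ge2$.

\begin{prop}\label{partitions}
For the action on partitions, $b(G)\le B+7$.
\end{prop}

\begin{proof}
Let $s=2$. Two matchings forming a Hamilton cycle have a semiregular
stabilizer. A third matching, differing from the first on exactly four points,
cuts its order to at most $4$. Hence $b(G)\le5$.

Let $s\ge3$ and $r=\lceil\log_am\rceil$. Partition $\{0,\dots,m-1\}$ according
to $i \bmod a$, and according to $(i+\lfloor i/a^j\rfloor)\bmod a$ for each
$1\le j<r$. These $r$ partitions are uniform, and the parts containing $i$
determine $i$. It remains to fix all their parts.

Given one of them, $P$, obtain $P'$ by moving one point from each part to the
next, cyclically. Each part of $P'$ meets one part of $P$ in $s-1\ge2$ points
and the preceding part in one point. So an element fixing $P$ and $P'$ rotates
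the parts of $P$, and it fixes them all if it fixes a point. To fix a point
$z$, take the two partitions obtained from $P$ by exchanging $z$ with $z'$ and
with $z''$, where $z'\ne z''$ lie outside the part of $z$. Together with $P$
they determine $\{z,z'\}$ and $\{z,z''\}$, and hence $z$. Thus
$b(G)\le2r+2\le2\log_am+4$. Finally $n\le a^m$ gives $B\ge2\log_am-3$.
\end{proof}

\section{Classical groups}\label{sec:cl}

\begin{thm}\label{classical}
If $S$ is a classical group, then $b(G)\le B+20$.
\end{thm}

Let the natural module $V$ have dimension $d$ over $\F_q$ (so $q$ is a square
in the unitary case), and let $\omega$ generate $\F_q^*$. If $V$ carries a form
we take $d\ge3$, and $d\ge5$ in the orthogonal case. Let $A$ be the normalizer
of $S$ in $P\Gamma L(V)$. Put $\e=2$ if $S=PSL(V)$ and $\e=1$ otherwise. By
\cite[\S2.1]{KL},
\begin{equation}\label{order}
|S|\ge q^{\e d(d-2)/2}\quad\text{and}\quad|\Aut(S):A|=\e
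\qquad\text{whenever } d>8 .
\end{equation}

In a primitive subspace action one of the following holds (see \cite{Bur},
\cite[\S4.1]{KL} and, for triality, \cite{Kl}).
\begin{itemize}
\item[(1)] There is a subgroup $G^0$ of index at most $3$ in $G$, with
$S\le G^0\le A$, whose point stabilizer fixes a $k$-dimensional subspace $U$,
where $1\le k\le d/2$. If $V$ carries a form, then $U$ is non-degenerate or
totally singular. If $d>8$, then $n\le q^{\e kd}$.
\item[(2)] $q$ is even, and $\Omega$ is an orbit of non-singular $1$-spaces in
an orthogonal space, or of quadratic forms polarizing to the form of a
symplectic space.
\end{itemize}
Case (1) comprises the orbits of subspaces, the orbits of pairs of subspaces of
complementary dimensions, and the parabolic actions of groups containing an
exceptional graph automorphism of $PSp_4(q)$ or $P\Omega_8^+(q)$.

\subsection{Action on an orbit of subspaces}

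We use two observations. First, suppose that a semilinear bijection $x$ fixes
subspaces $V_1,V_2$ with $V_1\cap V_2=0$. Then $x$ fixes the graph
$\{v+vf:v\in V_1\}$ of a linear map $f:V_1\to V_2$ if and only if $x$ commutes
with $f$.

Secondly, on a space with basis $e_1,\dots,e_k$ define $J$ by
$e_i\mapsto e_{i+1}$ for $i<k$ and $e_k\mapsto0$, and define $R$ by
$e_i\mapsto 0$ for $i<k$ and $e_k\mapsto\omega e_1$. Then $RJ^{k-1}$ is $\omega$
times a diagonal matrix unit. It follows that $J$ and $R$ generate $M_k(\F_q)$
as a ring. Hence a semilinear bijection commuting with both is a scalar.

\begin{lem}\label{linear}
Let $V$ be a $d$-dimensional space over $\F_q$, and let $1\le k\le d/2$. There
are at most $\lfloor d/k\rfloor+5$ subspaces of dimension $k$ which span $V$
and are all fixed by no element of $\Gamma L(V)$ other than the scalars.
\end{lem}

\begin{proof}
Write $V=U_1\oplus\dots\oplus U_a\oplus V'$ with $a=\lfloor d/k\rfloor$ and each
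$U_i$ a copy of $\F_q^k$. Take the $U_i$, the diagonal $\{(u,\dots,u)\}$, and
the graphs of $J$ and $R$ as maps $U_1\to U_2$. An element fixing these acts in
the same way on every $U_i$ and commutes with $J$ and $R$. So it is a scalar on
$U_1\oplus\dots\oplus U_a$. Now add a $k$-subspace $U'\supseteq V'$ with
$U'\cap U_1=0$, and the graph of an isomorphism $U_1\to U'$.
\end{proof}

\begin{prop}\label{forms}
Suppose that $V$ carries a form, and let $X$ be an $S$-orbit of non-degenerate
or totally singular $k$-subspaces, with $k\le d/2$. Then there are at most
$d/k+13$ members of $X$ whose common stabilizer in $A$ is trivial.
\end{prop}

\begin{proof}
Any two isometric subspaces of these kinds lie in the same $S$-orbit, with one
exception. If $V$ is orthogonal of plus type and $d=2k$, then two totally
singular $k$-spaces lie in the same orbit exactly when their intersection has
even codimension in each. Below, $x$ denotes a semilinear similarity fixing all
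the members chosen so far. We may multiply $x$ by scalars.

\smallskip\noindent\emph{Non-degenerate subspaces.}
Choose $U\in X$, so that $x$ also fixes $U^\perp$. Our assumptions on $d$ ensure
that $U^\perp$ has Witt index $w\ge1$ and is spanned by singular vectors. Let
$Y,Y'\le U^\perp$ be totally singular $w$-spaces with $Y\oplus Y'$
non-degenerate. If $f:U\to U^\perp$ has totally singular image, then its graph
is isometric to $U$ and lies in $X$. If $x$ fixes this graph, it commutes with
$f$, and hence with the adjoint $f^*:U^\perp\to U$.

Any endomorphism of $U$ of rank at most $w$ can be written as $fg^*$, with
$f:U\to Y$ and $g:U\to Y'$. Indeed it factors through $Y$, and the form
identifies $Y'$ with the dual of $Y$. So two members of $X$ force $x$ to
commute with it. As $k\le\dim U^\perp\le2w+2$, the map $J$ on $U$ has rank at
most $3w$ and is a sum of three such endomorphisms. Also $R$ has rank $1$.
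Thus, after choosing eight members besides $U$, we may assume that $x$ is the
identity on $U$.

Now $x$ is trivial on the image of each $f$ whose graph it fixes. We can cover
$Y$ and $Y'$ by $2\lceil w/k\rceil$ such images, and then span $U^\perp$ with
two more singular vectors. This forces $x=1$. The number of members used is at
most $11+2\lceil w/k\rceil\le d/k+12$.

\smallskip\noindent\emph{Totally singular subspaces.}
Write $V=(Y\oplus Y')\perp V_0$, where $Y\in X$ and $Y'$ is totally singular,
and take dual bases $e_i$ of $Y$ and $e_i'$ of $Y'$. For $C\le Y$, the subspace
$U_C=C\oplus(C^\perp\cap Y')$ is totally singular of dimension $k$ and meets $Y$
in $C$. Choose $Y$, and choose $Y'$ if it lies in $X$. If it does not, we are
in the exceptional case with $k$ odd. We then choose $U_{\langle e_i\rangle}$
for $i=1,2,3$, whose pairwise intersections span $Y'$. So, at a cost of at most
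four members, $x$ fixes $Y$, $Y'$ and $V_0$.

For any linear $f:Y\to V_0$ we can choose $c_{ij}$ so that the vectors
$e_i+e_if+\sum_{j\le i}c_{ij}e_j'$ span a totally singular subspace. Here
$c_{ii}$ makes the $i$th vector singular, and $c_{ij}$ makes it orthogonal to
the $j$th. If $x$ fixes this subspace, then it commutes with $f$.

We claim that ten more members make $x$ a scalar on $Y$. If $k=1$, then
$V_0\ne0$. Scale $x$ to fix $e_1$, and use the maps $e_1\mapsto z$ and
$e_1\mapsto\omega z$, where $0\ne z\in V_0$. Then $x$ fixes $z$ and $\omega z$,
so it is linear. If $k\ge2$, let $h$ be the largest integer with $h\le k/2$,
subject in the exceptional case to $h\equiv k\pmod2$. Then $h\ge1$ and
$k/h\le5$. Choose the members $U_C$, where $C$ runs over the $h$-subspaces of
$Y$ given by Lemma \ref{linear}. This proves the claim, and we may take $x$ to
be the identity on $Y$.

If $V_0\ne0$, use $\lceil(d-2k)/k\rceil$ maps $Y\to V_0$ whose images span
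$V_0$. Then $x$ is trivial on $V_0$, so it is an isometry, and so it is trivial
on $Y'$. If $V_0=0$, then $k\ge2$ and $x$ is a scalar on $Y'$. A member of $X$
which is the graph of a non-zero map $Y\to Y'$ forces this scalar to be $1$. In
both cases the last step uses at most $d/k-1$ members, and the total is at most
$d/k+13$.
\end{proof}

\subsection{Proof of Theorem \ref{classical}}

By Theorem \ref{cameron} we may assume (1) or (2). In case (1), as $S$ is
transitive, there is a $G^0$-equivariant map from $\Omega$ onto $U^S$. So
$b(G^0)\le d/k+13$ by Lemma \ref{linear} and Proposition \ref{forms}. The
stabilizer in $G$ of a base for $G^0$ has order at most $3$, whence
$b(G)\le d/k+14$. If $d\le8$, this is at most $22\le B+20$. If $d>8$, then
$B\ge(d-2)/k$ by \eqref{order}, and $b(G)\le B+16$.

In case (2), we have $n\le q^d$, and $\Omega$ is a subset of a space of
dimension at most $d+1$ on which $G$ acts semilinearly. For non-singular
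$1$-spaces, we use the vectors at which the quadratic form takes the value $1$.
For quadratic forms, we use their linear span. Moreover $\Omega$ contains
vectors $v$, $v+w$ and $v+\omega w$ with $w\ne0$. In the first case take $w$
singular and orthogonal to $v$. In the second take $w=(\,\cdot\,,z)^2$, with
$z\ne0$ singular for the form $v$. An element fixing these three vectors is
linear. Adding a basis of $\langle\Omega\rangle$ chosen from $\Omega$ gives
$b(G)\le d+4$. This suffices if $d\le8$, and otherwise $B\ge d-2$ by
\eqref{order}. \qed

\section{Product actions}\label{sec:prod}

For a permutation group $T$, let $c(T)$ be its base size on the set of all
subsets. Thus $c(T)$ is the least $c$ for which some colouring with at most
$2^c$ colours has trivial stabilizer. The following result is
\cite[Theorem 2.2]{DHM}, with $8$ in place of $7$. It will follow from the two
lemmas of this section.

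\begin{thm}\label{dist}
A transitive permutation group $T$ of degree $t$ satisfies
$c(T)\le(\log|T|)/t+8$.
\end{thm}

We work in the following setting. A permutation group $H$ on a disjoint union
$\Gamma_1\sqcup\dots\sqcup\Gamma_t$ permutes the sets $\Gamma_i$ transitively,
where $|\Gamma_i|\ge2$, and we consider its action on
$\Gamma_1\times\dots\times\Gamma_t$. Let $T$ be the group induced on the
indices and $N$ the kernel, so that $|H|=|N||T|$. Let $H_1$ be the stabilizer
of $\Gamma=\Gamma_1$, and $L$ the group it induces on $\Gamma$. For
$D\trianglelefteq L$, we say that $K\le H$ is \emph{locally in $D$} if
$K^h\cap H_1$ induces a subgroup of $D$ for every $h\in H$. In particular $H$
is locally in $L$.

\subsection{Colourings}

\begin{lem}\label{colour}
If $K$ is locally in $D$, then
$b(K)\le b_\Gamma(D)+\lceil c(T)/\log|\Gamma|\rceil$.
\end{lem}

\begin{proof}
Choose $h_i\in H$ with $\Gamma^{h_i}=\Gamma_i$. Fix the point
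$(\gamma^{h_1},\dots,\gamma^{h_t})$ for each $\gamma$ in a minimal base for
$D$. The stabilizer $K_0$ in $K$ of these points is locally in the trivial
group. Hence the elements of $K_0$ give consistent identifications of the sets
$\Gamma_i$ in each $K_0$-orbit, and so we may regard $K_0$ as acting on
$\Gamma^t$ by permuting coordinates. A $j$-tuple of points is then a colouring
of the indices with $|\Gamma|^j$ colours. Take $|\Gamma|^j\ge2^{c(T)}$.
\end{proof}

\subsection{A simple group acting on each factor}

When $L$ involves a large simple group $S$, the term $b_\Gamma(L)$ in Lemma
\ref{colour} is too big, unless $N$ contains many copies of $S$. The next lemma
shows that the number of points needed to deal with $S$ is proportional to the
number of copies.

\begin{lem}\label{link}
Suppose that $L$ fixes a point $0\in\Gamma$. Let $S$ be a non-abelian simple
group, let $S\le A\le\Aut(S)$ with $\e=|\Aut(S):A|\le2$, and let $\phi:L\to A$
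be a homomorphism whose image contains $S$. Assume the following.
\begin{itemize}
\item[(i)] $A$ acts faithfully on a set $\cO$ with base size $\beta$, where
$\beta!\le|S|$. There is a surjection $\pi:\Gamma\setminus\{0\}\to\cO$ with
$\pi(\gamma^x)=\pi(\gamma)^{\phi(x)}$ for all $x\in L$.
\item[(ii)] If $S\cong\Alt(m)$, then $m\ge7$, and $\phi(L_\gamma)$ preserves a
$2$-subset of $\{1,\dots,m\}$ for some $\gamma\ne0$.
\end{itemize}
Then there is $\theta\in[0,1]$ with $|N|\ge|S|^{\theta t}$, and a set of at most
$\theta\e\beta+3$ points whose pointwise stabilizer in $H$ is locally in
$\ker\phi$.
\end{lem}

\begin{proof}
Each $\Gamma_i$ contains a unique image of $0$, which we also call $0$. So each
point has a \emph{support}, the set of indices at which it is non-zero. Regard
$\phi$ as defined on $H_1$.

It is enough to find a subgroup $X\ge H_1$, a normal subgroup $Z$ of $X$ with
$Z\cap H_1\le\ker\phi$, and the required number of points of
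$\prod_{i\in1^X}\Gamma_i$ whose pointwise stabilizer in $X$ lies in $Z$. Indeed,
the translates of the orbit $1^X$ partition the indices. Copying the points to
each translate by coset representatives of $X$ then gives the result.

Choose $Y\ge H_1$ maximal such that $\phi$ extends to a homomorphism
$Y\to\Aut(S)$, and call the extension $\phi$ too. For $Y\le X\le H$ there is an
induced homomorphism
\[
\phi_X:X\to\Aut(S)\wr\Sym(X/Y)=\Aut(S^{X/Y}).
\]
Under it, $X$ permutes the simple factors as it permutes the cosets of $Y$, and
$Y$ acts on the first factor through $\phi$. Call $X$ \emph{full} if
$\phi_X(X)\ge S^{X/Y}$. Then $Y$ is full. We claim that
\begin{equation}\label{dich}
\text{if $X$ is not full, then }\phi_X(X)\cap S^{X/Y}=1 .
\end{equation}
For if this intersection is non-trivial, its projection to the first factor is
non-trivial and normalized by $\phi(Y)\ge S$. So it is subdirect, and by Scott's
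lemma it is a product of diagonal copies of $S$, which $X$ permutes. The
normalizer in $X$ of the copy involving the first factor contains $Y$, and its
action on that copy extends $\phi$. By maximality this normalizer is $Y$. Since
it is transitive on the support of the copy, that support is a single factor.
Hence $X$ is full, proving \eqref{dich}.

\smallskip\noindent\emph{Case 1: $H$ is full.}
Take $X=Y$ and $Z=\ker\phi$. Put $\ell=|Y:H_1|$ and $Y^0=\phi^{-1}(A)$. The orbit
$1^{Y^0}$ has at least $\ell/\e$ elements. Extend $\pi$ to the factors indexed
by it, by the rule $\pi(\gamma^y)=\pi(\gamma)^{\phi(y)}$ for $y\in Y^0$. This
is well defined, and is surjective on each factor. Call $\pi(\gamma)$ the
\emph{label} of $\gamma$.

Let $O_1,\dots,O_\beta$ be a minimal base in $\cO$. Let
$j=\min(\beta,|1^{Y^0}|)$, and number the indices so that $1,\dots,j$ lie in
$1^{Y^0}$. Choose $\lceil\beta/j\rceil$ points, supported within
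$\{1,\dots,j\}$, whose entries include all the labels $O_1,\dots,O_\beta$. Let
the first of them have labels $(O_1,\dots,O_j)$. Add one more point, with
support $\{1,\dots,j-1\}$ and labels $(O_2,\dots,O_j)$.

Let $y\in Y$ fix these points. Comparing supports, we see that $y$ fixes the
index $j$, so $y\in Y^0$. If $y$ fixes an index $i$ with $1<i\le j$, then the
first point shows that $\phi(y)$ fixes $O_i$. Hence $y$ fixes $i-1$, the only
index at which the last point has label $O_i$. So $y$ fixes $1,\dots,j$, and
$\phi(y)$ fixes every $O_i$. Thus $y\in Z$. We have used at most
$\lceil\e\beta/\ell\rceil+1$ points.

If $\ell!\ge|S|$, then $\ell\ge\beta$, so this number is at most $3$ and we take
$\theta=0$. Otherwise take $\theta=1/\ell$. As $H$ is full, the core $N'$ of $Y$
in $H$ has at least $t/\ell$ composition factors isomorphic to $S$. The quotient
$N'/N$ embeds in $\Sym(\ell)^{t/\ell}$, so it has none. Therefore
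$|N|\ge|S|^{t/\ell}$.

\smallskip\noindent\emph{Case 2: $H$ is not full.}
We show that three points suffice, so that we may take $\theta=0$. Let $X>Y$ be
minimal subject to not being full. Let $X'\ge Y$ be a maximal subgroup of $X$,
so that $X'$ is full, and let $Z$ be the core of $X'$ in $X$.

We first show that $\phi_X(Z)=1$. Otherwise let $I$ be a minimal normal subgroup
of $\phi_X(Z)$. The group $Z$ preserves each translate of $S^{X'/Y}$, and acts
non-trivially on each since $Z\trianglelefteq X$. Now $S^{X'/Y}$ is a minimal
normal subgroup of $\phi_{X'}(X')$ with trivial centralizer, so it lies in
$\phi_{X'}(Z)$. The image of $I$ in $\phi_{X'}(Z)$ is trivial or minimal normal,
and therefore lies in $S^{X'/Y}$. The same holds for every translate. So
$I\le S^{X/Y}$, contrary to \eqref{dich}. Thus $\phi_X(Z)=1$, and in particular
$Z\le\ker\phi$.

The group $X/Z$ is primitive on the translates of $1^{X'}$ in $1^X$, which we
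call \emph{blocks}. Suppose that it does not contain the alternating group. By
Theorem \ref{dolfi}, there are two sets of blocks whose common stabilizer is
$Z$. Two points having their unions as supports are as required.

Finally, suppose that $X/Z\ge\Alt(m+1)$, where the blocks are numbered
$0,\dots,m$. Then $\phi_{X'}(X')$ is a quotient of $\Alt(m)$ or $\Sym(m)$. So
$X'=Y$ and $S\cong\Alt(m)$. As $m\ge7$, we can identify $\phi$ with the action
of $Y$ on the $m$ blocks other than $1^Y$. Regard the element $\gamma$ of (ii)
as a point supported on the index $1$. Its stabilizer preserves a pair of
blocks other than $1^Y$. By $3$-transitivity, for each $1\le i<m$ there is a
translate $\gamma_i$ of $\gamma$, supported in block $i$, whose stabilizer in
$X$ preserves $\{i-1,i+1\}$. Take a point whose support is block $0$, a point
whose support is block $1$, and the point which agrees with $\gamma_i$ on block
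$i$ for $1\le i<m$ and is zero elsewhere. An element of $X$ fixing these fixes
blocks $0$ and $1$. If it fixes blocks $i-1$ and $i$, where $i<m$, then it fixes
$\gamma_i$ and hence block $i+1$. So it lies in $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{dist}}

We use induction on the degree, the case of degree $1$ being trivial. Let $H$ be
transitive of degree $mt$, with $t\ge1$ minimal blocks of size $m\ge2$. Its
action on subsets is a product action, in which $\Gamma$ is the power set of a
block and $L$ is primitive of degree $m$. By induction,
\[
\lceil c(T)/\log|\Gamma|\rceil\le\frac{\log|T|}{mt}+\frac8m+1 .
\]
If $m\le6$ or $L\not\ge\Alt(m)$, then $b_\Gamma(L)\le3$, using Theorem
\ref{dolfi} in the second case. The result then follows from Lemma
\ref{colour}.

Otherwise apply Lemma \ref{link} with $S=\Alt(m)$, $A=\Sym(m)$, $0=\emptyset$
and $\cO=\Gamma\setminus\{\emptyset\}$, where $\phi$ and $\pi$ are the obvious
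maps. Here $\beta=\lceil\log m\rceil\le(\log|S|)/m+5/2$. So at most
$(\log|N|)/(mt)+11/2$ subsets have a stabilizer that is locally in the trivial
group. As $11/2+8/7+1<8$, Lemma \ref{colour} completes the proof. \qed

\medskip
From now on we use Lemma \ref{colour} in the following form. If $K$ is locally
in $D$, and $n=|\Gamma|^t$, then
\begin{equation}\label{wreath}
b(K)\le b_\Gamma(D)+\frac{\log|T|}{\log n}+\frac8{\log|\Gamma|}+1 .
\end{equation}

\section{Non-affine primitive permutation groups}\label{sec:nonaff}

\begin{thm}\label{nonaffine}
Theorem \ref{main} holds if $G$ is not of affine type.
\end{thm}

By the O'Nan--Scott theorem, $G$ has a product action on $\Omega=\Gamma^t$ as in
Section \ref{sec:prod}, with $t\ge1$, and there is a non-abelian simple group
$S$ for which one of the following holds.
\begin{itemize}
\item[(a)] $L$ is almost simple and primitive with socle $S$, and $S^t\le N$.
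\item[(b)] $\Gamma$ is $S^\ell$ modulo left multiplication by the diagonal, for
some $\ell\ge2$, and $G\le\Delta\wr T$, where
$\Delta=S^\ell.(\mathrm{Out}(S)\times\Sym(\ell))$. If $\ell\ge3$, then
$S^{\ell t}$ is a minimal normal subgroup of $G$.
\end{itemize}
Groups of twisted wreath type occur in (b) with $\ell=2$, as they lie in the
wreath product of the holomorph of $S$ with $T$.

\subsection{Almost simple factors}

In case (a), Theorems \ref{cameron}, \ref{alt} and \ref{classical} give
\[
b_\Gamma(L)\le2\frac{\log|S|}{\log|\Gamma|}+20\le2\frac{\log|N|}{\log n}+20 .
\]
If $|\Gamma|\ge8$, the theorem follows from \eqref{wreath}. If
$5\le|\Gamma|\le7$, it follows from \eqref{wreath} and $b_\Gamma(L)\le6$.

\subsection{Diagonal factors}

In case (b), let $S=\langle s,s'\rangle$. The stabilizer in $\Delta$ of
$(1,\dots,1)$ is $\Aut(S)\times\Sym(\ell)$. If $\ell=2$, we can identify $\Gamma$
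with $S$ so that this stabilizer acts by automorphisms and anti-automorphisms.
As $ss'\ne s's$, the set $\{1,s,s',ss'\}$ is a base for $\Delta$, and
\eqref{wreath} gives the result.

Let $\ell\ge3$. An element of $\Delta$ fixing $(1,\dots,1)$, $(s,1,\dots,1)$ and
$(s',1,\dots,1)$ fixes the first coordinate, which is the only one that differs
from all the others. It therefore involves no automorphism of $S$. Let $K$ be
the stabilizer in $G$ of the three corresponding constant points of $\Gamma^t$.
Then $K$ just permutes the $\ell t$ coordinates, and it preserves the set of
$t$ first coordinates. Normalize all first coordinates to be $1$, so that the
points of $\Omega$ are the colourings of the other coordinates by elements of
$S$.

Let $P$ be the transitive group induced by $G$ on the $\ell t$ coordinates, and
take a colouring with $2^{c(P)}$ colours whose stabilizer in $P$ is trivial.
Give each non-first coordinate the pair consisting of its own colour and the
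colour of the first coordinate of its $\ell$-tuple. Only the identity of $K$
preserves this new colouring. Since $n\le|S|^{\ell t}$ and $|S|\ge60$, Theorem
\ref{dist} gives
\[
b(G)\le3+\left\lceil\frac{2c(P)}{\log|S|}\right\rceil
\le2\frac{\log|G|}{\log n}+7 .
\]
This proves Theorem \ref{nonaffine}. \qed

\section{Affine primitive permutation groups}\label{sec:aff}

Let $G=VH$ be an affine primitive group, where $V$ is a vector space over $\F_p$
and $H\le GL(V)$ is irreducible. Then $b(G)\le b(H)+1$ and
$\log|G|/\log n=\log|H|/\log|V|+1$. So the next result completes the proof of
Theorem \ref{main}.

\begin{thm}\label{affine}
If $H\le GL(V)$ is irreducible, then $b(H)\le2(\log|H|/\log|V|)+25$.
\end{thm}

\subsection{Primitive linear groups}\label{sec:prim}

\begin{prop}\label{primlin}
Let $L$ be an irreducible primitive linear group on a finite $\F_p$-space $W$.
Then one of the following holds.
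\begin{itemize}
\item[(i)] $b(L)\le23$.
\item[(ii)] $L$ has a quasisimple normal subgroup $E$, alternating or classical,
with $b(C_L(E))\le2$. As an $\F_pE$-module, $W$ is a direct sum of copies of the
natural module $M$, which has dimension at least $22$ over its field of
definition.
\end{itemize}
\end{prop}

\begin{proof}
Let $\F_q$ be a maximal subfield of $\End(W)$ normalized by $L$. Put
$L^0=C_L(\F_q)$ and $d=\dim_{\F_q}W$, and let $\omega$ generate $\F_q^*$. An
element of $L$ fixing $v\ne0$ and $\omega v$ lies in $L^0$. So (i) holds if
$L^0$ has a base of size at most $22$, and we may assume that $d\ge23$.

Suppose that $K\trianglelefteq L$ and $K\le L^0$. The algebra $\F_q[K]$ spanned
by $K$ is semisimple because $L$ is irreducible, and it is simple because $L$
is primitive. Its centre is $\F_q$, by maximality. So it is a full matrix
algebra over $\F_q$. In particular, if $K$ is abelian then it consists of
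scalars.

Apply this to the generalized Fitting subgroup $K=QE_1\cdots E_s$ of $L^0$,
where $Q$ is the Fitting subgroup and the $E_j$ are the components. The
commuting subalgebras $\F_q[Q],\F_q[E_1],\dots,\F_q[E_s]$ generate $\F_q[K]$, so
they too are semisimple with centre $\F_q$. Hence
\[
W=W_0\otimes M_1\otimes\dots\otimes M_s ,
\]
where $E_j$ acts on $M_j$ alone and is absolutely irreducible there. Put
$d_j=\dim M_j\ge2$. Note that $C_{L^0}(K)=Z(K)$ consists of scalars.

\smallskip\noindent\emph{Case 1: $d_j^2>d$ for some $j$.}
This $j$ is unique, so $E=E_j$ is normal in $L$. Write $W=U\otimes M_j$, with
$\dim U<d_j$. Every element of $L^0$ has the form $g\otimes h$ with
$h\in N_{GL(M_j)}(E)$, and it centralizes $E$ exactly when $h$ is a scalar. If
$v$ is a tensor of rank $\dim U$, then $\{v,\omega v\}$ is a base for $C_L(E)$.

Let $w_1,\dots,w_c$ be a minimal base for $N_{GL(M_j)}(E)$, and let
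$0\ne u\in U$. If $g\otimes h$ fixes each $u\otimes w_i$, then some scalar
multiple of $h$ fixes each $w_i$, and so $h$ is a scalar. Thus $b(L)\le c+2$. If
(i) fails, then $d_j\ge c\ge22$, and (ii) follows from Theorem \ref{leelie}.

\smallskip\noindent\emph{Case 2: $d_j^2\le d$ for all $j$.}
Here $\sum_jd_j^2\le2d$. Indeed, if $d_1$ is the largest, then
$\sum_{j>1}d_j^2\le d_1\sum_{j>1}d_j\le d$.

For $x\in GL_d(q)$ let $r(x)$ be the rank of $x-1$. The probability that $x$
fixes $22$ independent uniformly random vectors is $q^{-22r(x)}$. So it
suffices to prove that
\begin{equation}\label{sum}
\sum_{1\ne x\in L^0}q^{-22r(x)}<1 .
\end{equation}
For a matrix $h$, let $\nu(h)$ be the least codimension of an eigenspace of $h$
over $\overline{\F}_q$. We have
\begin{equation}\label{ranks}
r([x,y])\le2r(x),\qquad r(g\otimes h)\ge\nu(h)\,d/d_j\quad(h\in GL(M_j)).
\end{equation}
The first inequality holds because $r$ is subadditive and invariant under
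conjugation and inversion. The second is seen by putting $g$ in triangular form.

Let $L^1$ consist of the elements of $L^0$ that centralize $Q$ and normalize
each $E_j$. Such an element is a tensor product
$x_0\otimes x_1\otimes\dots\otimes x_s$, and it is determined up to a scalar by
the images of the $x_j$ in $PGL(M_j)$ for $j\ge1$. In particular
$|L^1|\le q^{1+2d}$. For any real $\mu\ge0$, at most $q^{2d_j\mu}$ elements of
$PGL(M_j)$ have $\nu\le\mu$. This is trivial if $\mu\ge d_j/2$. Otherwise the
relevant eigenvalue is unique, so lies in $\F_q$, and the element is represented
by the identity plus a matrix of rank at most $\mu$. By \eqref{ranks}, the
number of $x\in L^1$ with $r(x)=r$ is therefore at most
\[
q\prod_jq^{2d_j^2r/d}\le q^{1+4r}.
\]
So $L^1$ contributes less than $1/2$ to \eqref{sum}.

Next, $Q$ has nilpotency class at most $2$. For if its class were $c\ge3$, then
$\gamma_{c-1}(Q)$ would be abelian, normal in $L$ and non-central. Also $Z(Q)$
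consists of scalars. So every non-central $g\in Q$ is conjugate to $\zeta g$ for
some scalar $\zeta\ne1$. It follows that $r(g)\ge d/2$ for all $1\ne g\in Q$.

We deduce that $r(x)\ge d/4$ for all $x\in L^0\setminus L^1$. If $x$ does not
centralize $Q$, apply \eqref{ranks} to a commutator $1\ne[x,g]\in Q$. If $x$
moves $E_i$ to another component, take $y\in GL(M_i)$ with $d_i$ distinct
eigenvalues. Then $y^x$ acts on a different tensor factor, so
$r(y^{-1}y^x)\ge(d_i-1)d/d_i\ge d/2$, and we again apply \eqref{ranks}.

It remains to bound $|L^0|$. Coset representatives for $Z(Q)$ in $Q$ afford
distinct characters of $Q$ under conjugation. So they are linearly independent,
and $|Q/Z(Q)|\le d^2$. Hence $Q/Z(Q)$ has at most $(d^2)^{2\log d}$
automorphisms. As $Z(Q)$ is cyclic, at most $d^2$ automorphisms of $Q$ are
trivial on both $Z(Q)$ and $Q/Z(Q)$. If $Q\ne1$ then $q\ge3$, so $L^0$ induces
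at most $d^{4\log d+2}\le q^{3d}$ automorphisms on $Q$; here we use $d\ge23$.
Also $2^s\le d$ and $d\ge23$ give $s!\le2^{d/4}$. Thus
$|L^0|\le q^{3d+d/4}|L^1|\le q^{1+21d/4}$, and $L^0\setminus L^1$ contributes at
most $q^{1-d/4}<1/2$ to \eqref{sum}.
\end{proof}

\subsection{Proof of Theorem \ref{affine}}

Choose a decomposition $V=V_1\oplus\dots\oplus V_t$ preserved by $H$, with
$t\ge1$ maximal. This is a product action as in Section \ref{sec:prod}, with
$\Gamma=W=V_1$. The group $L$ is irreducible and primitive on $W$, so
Proposition \ref{primlin} applies.

Suppose that $b(L)\le23$. Put $x=\log|W|\ge1$. Then $b(L)\le\min(23,x)$, and
$\min(23,x)+8/x+1<25$. So the result follows from \eqref{wreath}.

Now assume Proposition \ref{primlin}(ii). Let $\F_q$ be the field of definition
of $M$, and write $W=M^e$. Put $S=E/Z(E)$ and $A=N_{\Gamma L(M)}(E)/\F_q^*$. Then
$A$ has index $\e$ in $\Aut(S)$, where $\e$ is as in \eqref{order} if $S$ is
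classical, and $\e=1$ if $S$ is alternating. We shall apply Lemma \ref{link}.

The group $L$ normalizes $\F_p[E]=\End_{\F_q}(M)$, and every automorphism of this
ring is induced by a semilinear map of $M$. So each element of $L$ is the
product of an element of $N_{\Gamma L(M)}(E)$, acting diagonally on $M^e$, and
an element of the centralizer $GL_e(q)$ of $E$. This defines $\phi:L\to A$, with
kernel $C_L(E)$. Let $\cO$ be the set of non-zero subspaces of $M$ of dimension
at most $e$, and define
\[
\pi(v_1,\dots,v_e)=\langle v_1,\dots,v_e\rangle_{\F_q}.
\]
As $GL_e(q)$ does not change this span, $\pi$ is an equivariant surjection from
$W\setminus\{0\}$ to $\cO$.

To bound $\beta=b_\cO(A)$, we find a subspace $M'\le M$, of dimension $d'\ge2$,
on which only the identity of $A$ acts as a scalar, and such that
\begin{equation}\label{dprime}
\e d'\le2\log|S|/\log|M|+4 .
\end{equation}
If $S$ is classical, take $M'=M$ and use \eqref{order}. Let $S=\Alt(m)$, and let
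$e_1,\dots,e_m$ be the standard basis of $\F_p^m$. The stabilizer in $\Sym(m)$
of the $1$-space $\langle e_i-e_j\rangle\le M$ preserves $\{i,j\}$. In
particular, condition (ii) of Lemma \ref{link} holds. Choose
$\lceil\log_pm\rceil$ vectors of $\F_p^m$ which together distinguish the
coordinates $2,\dots,m$, and adjust their first coordinates so that each has sum
zero. Let $M'$ be spanned by their images, $e_1-e_2$ and $e_2-e_3$. A
permutation acting as a scalar on $M'$ fixes $1,2,3$, so the scalar is $1$. It
then fixes each chosen vector modulo constants, and hence exactly, as it fixes
the first coordinate. So it is trivial. Here $d'\le\log_pm+3$, and
\eqref{dprime} follows from $|S|\ge m^{m/2}$ and $|M|\le p^m$.

Apply Lemma \ref{linear} to $M'$, with $k=\min(e,\lfloor d'/2\rfloor)$. This
gives $\beta\le\max(d'/e,3)+5$. Since $|W|=|M|^e$, it follows from
\eqref{dprime} that
\[
\e\beta\le2\log|S|/\log|W|+16 .
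\]
Moreover $\beta!\le|S|$. For $S=\Alt(m)$, we have $\beta\le\log m+8<m$. For $S$
classical, we have $d'\ge22$ and $\beta!\le(d'+5)!\le2^{d'(d'-2)/2}\le|S|$.

By Lemma \ref{link}, there is a set of at most
\[
\theta\e\beta+3\le2\log|N|/\log|V|+19
\]
vectors whose pointwise stabilizer $K$ is locally in $C_L(E)$. As
$b(C_L(E))\le2$ and $\log|W|\ge22$, inequality \eqref{wreath} gives
$b(K)\le\log|T|/\log|V|+4$. Therefore $b(H)\le2\log|H|/\log|V|+23$. This proves
Theorem \ref{affine}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BCN} C. Benbenishty, J. A. Cohen and A. C. Niemeyer, The minimum length
of a base for the symmetric group acting on partitions, \emph{European J.
Combin.} 28 (2007), 1575--1581.

\bibitem{Bur} T. C. Burness, On base sizes for actions of finite classical
groups, \emph{J. London Math. Soc.} 75 (2007), 545--562.

\bibitem{BGS} T. C. Burness, R. M. Guralnick and J. Saxl, On base sizes for
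symmetric groups, \emph{Bull. London Math. Soc.} 43 (2011), 386--391.

\bibitem{BLS} T. C. Burness, M. W. Liebeck and A. Shalev, Base sizes for simple
groups and a conjecture of Cameron, \emph{Proc. London Math. Soc.} 98 (2009),
116--162.

\bibitem{BOW} T. C. Burness, E. A. O'Brien and R. A. Wilson, Base sizes for
sporadic simple groups, \emph{Israel J. Math.} 177 (2010), 307--333.

\bibitem{BS} T. C. Burness and \'A. Seress, On Pyber's base size conjecture,
\emph{Trans. Amer. Math. Soc.} 367 (2015), 5633--5651.

\bibitem{Dol} S. Dolfi, Orbits of permutation groups on the power set,
\emph{Arch. Math.} 75 (2000), 321--327.

\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, A proof of Pyber's base size
conjecture, \emph{Adv. Math.} 331 (2018), 720--747.

\bibitem{GK} F. Gross and L. G. Kov\'acs, On normal subgroups which are direct
products, \emph{J. Algebra} 90 (1984), 133--168.

\bibitem{Hal} Z. Halasi, On the base size for the symmetric group acting on
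subsets, \emph{Studia Sci. Math. Hungar.} 49 (2012), 492--500.

\bibitem{HLM} Z. Halasi, M. W. Liebeck and A. Mar\'oti, Base sizes of primitive
groups: bounds with explicit constants, \emph{J. Algebra} 521 (2019), 16--43.

\bibitem{Kat} G. Katona, On separating systems of a finite set, \emph{J. Combin.
Theory} 1 (1966), 174--194.

\bibitem{Kl} P. B. Kleidman, The maximal subgroups of the finite $8$-dimensional
orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, \emph{J.
Algebra} 110 (1987), 173--242.

\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The subgroup structure of
the finite classical groups}, Cambridge University Press, 1990.

\bibitem{LL} M. Lee and M. W. Liebeck, Bases for quasisimple linear groups,
\emph{Algebra Number Theory} 12 (2018), 1537--1557.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, On the O'Nan--Scott
theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc.
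Ser. A} 44 (1988), 389--396.

\bibitem{LS99} M. W. Liebeck and A. Shalev, Simple groups, permutation groups,
and probability, \emph{J. Amer. Math. Soc.} 12 (1999), 497--520.

\bibitem{LS02} M. W. Liebeck and A. Shalev, Bases of primitive linear groups,
\emph{J. Algebra} 252 (2002), 95--113.

\bibitem{LS14} M. W. Liebeck and A. Shalev, Bases of primitive linear groups II,
\emph{J. Algebra} 403 (2014), 223--228.

\bibitem{Pyb} L. Pyber, Asymptotic results for permutation groups, in
\emph{Groups and computation}, DIMACS Ser. 11, Amer. Math. Soc., 1993, 197--219.

\bibitem{Sco} L. L. Scott, Representations in characteristic $p$, in \emph{The
Santa Cruz conference on finite groups}, Proc. Sympos. Pure Math. 37, Amer.
Math. Soc., 1980, 319--331.

\bibitem{Ser} \'A. Seress, Primitive groups with no regular orbits on the set of
subsets, \emph{Bull. London Math. Soc.} 29 (1997), 697--704.

\end{thebibliography}

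\end{document}
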